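\documentclass[10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ln}{\mathcal L}
\newcommand{\Lt}{{\mathsf L^2}}
\newcommand{\dd}{\mathrm d}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the enhanced area-laws]{A short proof of the enhanced area-laws for fermions in vanishing magnetic fields in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Area laws, Landau Hamiltonian, commutator estimates}
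\subjclass[2020]{Primary 47B35; Secondary 47B10, 81Q10}

\begin{document}

\begin{abstract}
We consider the Fermi projection $P_K$ onto the lowest $K$ Landau levels in the plane at field strength $1/K$, and its localisation $P_K(L\Lambda)$ to a dilated domain. For polynomials $f$ with $f(0)=f(1)=0$, Pfeiffer and Spitzer found the leading term of $\tr f(P_K(L\Lambda))$ when $K$ and $L$ tend to infinity and one of them is much larger than the other. We give a short and elementary proof, which requires no relation between $K$ and $L$. For piecewise $\mathsf C^2$-smooth domains the trace equals an explicit multiple of $L|\partial\Lambda|\ln(\min\{K,L\})$ up to an error of the order $L$, and the leading term is the same for all Lipschitz domains. We compare the trace directly with the particle number fluctuations, by means of a commutator identity and Hilbert--Schmidt estimates. The proof uses no asymptotic expansion of Laguerre or Hermite polynomials, and neither the Landau--Widom nor the Widom--Sobolev formula.
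\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The entanglement entropy of a fermionic ground state typically grows with the surface area of the region that is observed. For the free Fermi gas there is an additional logarithmic factor. Gioev and Klich \cite{GK} traced this enhancement to a conjecture of Widom \cite{W}, whose one-dimensional case goes back to Landau and Widom \cite{LW}. Sobolev \cite{S13,S15} proved the conjecture, and Leschke, Sobolev and Spitzer \cite{LSS14} deduced the formula for the entropy. In a constant magnetic field in the plane the logarithm is absent, see \cite{CE,LSS21}.

Widom's formula has recently been extended in two directions. Fournais, Larsen, Seiringer and Solovej \cite{FLSS} proved it for polynomial test functions and sets of finite perimeter, see the account in \cite{KL}. Ma and Zheng \cite{MZ}, building on the variance asymptotics of Deleporte and Lambert \cite{DL24}, proved it for semiclassical Schr\"odinger operators by a microlocal normal form. Neither of these results involves a magnetic field.

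This paper is about the way in which the logarithm returns when the field is switched off, a problem posed by Pfeiffer and Spitzer \cite{PS}. We keep their normalisation. The Landau Hamiltonian on $\Lt(\R^2)$ is
\begin{equation}
H_B\coloneqq(-i\nabla-a)^2\,,\qquad a(x)\coloneqq(x_2,-x_1)B/2\,.
\end{equation}
We take $B=1/K$ with $K\in\N$ and write $\Pi_\ell$ for the projection onto the eigenspace with eigenvalue $(2\ell+1)/K$, $\ell\ge0$. The Fermi projection and its localisation are
\begin{equation}
P_K\coloneqq1(H_{1/K}\le2)=\sum_{\ell=0}^{K-1}\Pi_\ell\,,\qquad P_K(L\Lambda)\coloneqq1_{L\Lambda}P_K1_{L\Lambda}\,.
\end{equation}
For a polynomial $f$ with $f(0)=f(1)=0$ let
\begin{equation}
\mathsf I(f)\coloneqq\frac1{4\pi^2}\int_0^1\dd t\,\frac{f(t)}{t(1-t)}\,.
\end{equation}
Pfeiffer and Spitzer conjectured that $\frac{2\sqrt2}{\pi}\mathsf I(f)|\partial\Lambda|L\ln(\min\{K,L\})$ is the leading term of $\tr f(P_K(L\Lambda))$. Their theorems, stated in \cite[Sections 3, 4 and 5]{PS}, confirm this in the following cases.
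\begin{enumerate}
\item[(a)] $f(t)=t(1-t)$ and $\Lambda$ is piecewise $\mathsf C^2$-smooth. The error is $\OO(L)$.
\item[(b)] $L\le CK^{2/5}$ and $\Lambda$ is piecewise $\mathsf C^1$-smooth.
\item[(c)] Either $K\le CL/\ln(L)$ and $\Lambda$ is a polygon, or $K^2\le CL$ and $\Lambda$ is $\mathsf C^2$-smooth. The error is $\OO(L\ln\ln(K))$.
\end{enumerate}
All three proofs start from uniform Bessel and Airy asymptotics of Laguerre polynomials. Case (b) is a perturbation of Sobolev's theorem. The principal case (c) is reduced to a half-plane, then by \cite{LSS21} to the Hermite kernel, and finally by sine-kernel asymptotics on a global scale to \cite{LW,W}. We treat all cases at once.

\begin{theorem}\label{main}
Let $\Lambda\subset\R^2$ be a bounded Lipschitz domain and let $f$ be a polynomial with $f(0)=f(1)=0$. For $K\in\N$ and $L\ge1$ set $M\coloneqq\min\{K,L\}$. Then, as $M\to\infty$,
\begin{equation}\label{main eq}
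\tr f(P_K(L\Lambda))=\frac{2\sqrt2}{\pi}\,\mathsf I(f)\,|\partial\Lambda|\,L\ln(M)+o(L\ln(M))\,.
\end{equation}
If $\Lambda$ is piecewise $\mathsf C^2$-smooth, then the error term is at most $CL$ in absolute value for all $K\in\N$ and $L\ge1$, where $C$ depends only on $\Lambda$ and $f$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The theorem contains (a), and it contains (c) with a smaller error, since $\ln(M)=\ln(K)+\OO(1)$ in that case.
\item In \cite{PS}, case (b) is stated with the error $\OO(L)$. We obtain this error for piecewise $\mathsf C^2$-smooth domains, and $o(L\ln(L))$ for piecewise $\mathsf C^1$-smooth ones. An example in Appendix \ref{sec:remarks} shows that $\OO(L)$ can fail in the latter class.
\item If $f(1)\ne0$, one applies the theorem to $f(t)-tf(1)$ and adds $f(1)\tr P_K(L\Lambda)=f(1)L^2|\Lambda|/(2\pi)$.
\end{enumerate}
\end{remarks}

The proof has two parts. The first is the quadratic case, Theorem \ref{pf thm}, which is an explicit integral. The second, Theorem \ref{reduction}, says that the trace for $t^m(1-t)$ is $1/m$ times the trace for $t(1-t)$, up to $\OO(L)$. We prove it without computing either trace and without straightening the boundary. The factor $1/m$ is the one in the chain rule $u^{m-1}\dd u=\dd(u^m)/m$, with the derivative replaced by the commutator with an operator that raises the Landau level.

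Several ingredients have predecessors. The factor $1/m$ is familiar from Kac's proof of the strong Szeg\H o theorem \cite{Kac}, and the chain rule under a trace from Helton and Howe \cite{HH}. Splitting a density into parts that raise and lower the energy is the starting point of bosonisation \cite{T}. Triangular splittings of this kind appear in central limit theorems for smooth statistics in dimension one, see \cite{BD} and the related work \cite{DL23}. In physics it is known that among the cumulants of the particle number only the variance carries the logarithm. This was deduced from Widom's formula in \cite{CMV}, and \cite{TR} studies the cumulants by bosonisation in dimension two. Dyadic decompositions by the distance to the boundary are standard, see for instance \cite{KL}. From \cite{PS} we borrow the scheme of the quadratic case and the use of nested cut-offs and telescoping sums. We do not use any of the results of that paper.

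\subsection{Notation and conventions}

A \emph{Lipschitz domain} is a non-empty open set which, near each boundary point and in suitable Cartesian coordinates, is the region below the graph of a Lipschitz function. It need not be connected. We call it \emph{piecewise $\mathsf C^r$-smooth} if, in addition, its boundary consists of finitely many compact regular $\mathsf C^r$-arcs. As in \cite{S15}, this allows corners but no cusps. We write $|E|$ for the area of a set, $E^\complement$ for its complement, and $|\partial\Lambda|$ for the length of $\partial\Lambda$.

Functions are identified with multiplication operators. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm of an operator, $\|\cdot\|_\Lt$ for the norm of a function, and $\Lip(u)$ for the Lipschitz constant of $u$. Constants $C$, and those implied by $\OO$, may depend on $\Lambda$ and on the polynomial, but never on $K$ or $L$. We abbreviate $P\coloneqq P_K$ and $Q\coloneqq1-P$. All cut-offs are built from the ramp
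\begin{equation}
\tau(t)\coloneqq\min\{1,\max\{0,t\}\}\,,\quad t\in\R\,.
\end{equation}

\subsection{Other Fermi energies}

For $0<B\le\mu$ let $K$ be the number of Landau levels of $H_B$ in $[0,\mu]$. A dilation shows that $1_{L\Lambda}1(H_B\le\mu)1_{L\Lambda}$ is unitarily equivalent to $P_K(\sqrt{BK}L\Lambda)$, and $|BK-\mu/2|\le B$. Hence Theorem \ref{main} proves \cite[Conjecture 1.1]{PS} for all polynomials.

\section{Preliminary estimates on the kernel of the Fermi projection}

In this section we compute three moments of $|P(x,y)|^2$ and combine them with a differential equation. All constants here are absolute.

Let $\Ln_n^{(\alpha)}$ be the Laguerre polynomials. With $s=\|x-y\|^2/(2K)$, the Landau projections have the well-known kernels (see for instance \cite{LSS21})
\begin{equation}
\Pi_\ell(x,y)=\frac1{2\pi K}\,e^{i(x_1y_2-x_2y_1)/(2K)}\,e^{-s/2}\Ln^{(0)}_\ell(s)\,.
\end{equation}
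In particular $\Pi_\ell(x,x)=1/(2\pi K)$, so that
\begin{equation}\label{dos}
\|v\Pi_\ell\|_2^2=\frac{\|v\|_\Lt^2}{2\pi K}\,,\qquad\|vP\|_2^2=\frac{\|v\|_\Lt^2}{2\pi}\,,\qquad v\in\Lt(\R^2)\,.
\end{equation}
Since $\sum_{\ell<K}\Ln_\ell^{(0)}=\Ln^{(1)}_{K-1}$, the integral of $|P(x,\cdot)|^2$ over the circle of radius $r$ around $x$ equals
\begin{equation}
p(r)\coloneqq\frac r{2\pi K^2}\,e^{-s}\Ln^{(1)}_{K-1}(s)^2\,,\qquad s=\frac{r^2}{2K}\,.
\end{equation}
We use three exact formulas from \cite[Section 5.1]{Sz}, valid for $\alpha>-1$:
\begin{gather}
\int_0^\infty\dd s\,s^\alpha e^{-s}\Ln_n^{(\alpha)}(s)\Ln_k^{(\alpha)}(s)=\frac{\Gamma(n+\alpha+1)}{n!}\,\delta_{nk}\,,\label{orth}\\
\sum_{n\ge0}\Ln_n^{(\alpha)}(s)\,w^n=(1-w)^{-\alpha-1}e^{-sw/(1-w)}\,,\quad|w|<1\,,\label{gen}\\
\Big(\frac{\dd^2}{\dd t^2}+4n+2\alpha+2-t^2+\frac{1/4-\alpha^2}{t^2}\Big)\Big(t^{\alpha+1/2}e^{-t^2/2}\Ln_n^{(\alpha)}(t^2)\Big)=0\,.\label{ode}
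\end{gather}

\begin{lemma}\label{moments}
For all $K\in\N$,
\begin{equation}
\int_0^\infty\dd r\,p(r)=\frac1{2\pi}\,,\quad\int_0^\infty\dd r\,rp(r)=\frac{\ln(K)}{\sqrt2\pi^2}+\OO(1)\,,\quad\int_0^\infty\dd r\,r^2p(r)=\frac K\pi\,.
\end{equation}
\end{lemma}

\begin{proof}
The first integral is $P(x,x)$, because $P^2=P$. The third follows from $p(r)\,\dd r=(2\pi K)^{-1}e^{-s}\Ln^{(1)}_{K-1}(s)^2\,\dd s$ and \eqref{orth} with $\alpha=1$.

For the second, let $c_j\coloneqq4^{-j}\binom{2j}j$ be the Taylor coefficients of $(1-w)^{-1/2}$. By \eqref{gen} we have $\Ln^{(1)}_{K-1}=\sum_{j=0}^{K-1}c_j\Ln^{(1/2)}_{K-1-j}$. Thus \eqref{orth} with $\alpha=1/2$ gives
\begin{equation}
\int_0^\infty\dd r\,rp(r)=\frac1{\pi\sqrt{2K}}\sum_{j=0}^{K-1}c_j^2\,\frac{\Gamma(K-j+1/2)}{\Gamma(K-j)}\,.
\end{equation}
By Stirling's formula, $c_j^2=1/(\pi(j+1))+\OO((j+1)^{-2})$, and the quotient of Gamma functions is $\sqrt{K-j}+\OO(1/\sqrt{K-j})=\sqrt K+\OO((j+1)/\sqrt K)$. The sum is therefore $\sqrt K(\ln(K)/\pi+\OO(1))$.
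\end{proof}

The first and third identity imply
\begin{equation}\label{ends}
\int_0^1\dd r\,rp(r)+\int_K^\infty\dd r\,rp(r)\le1\,.
\end{equation}
So the logarithm comes from the interval $[1,K]$. Next we show that it is spread evenly over the scales in this interval.

\begin{lemma}\label{log}
For $1\le r\le K$ and $1\le M\le K$ we have
\begin{equation}
p(r)\le\frac C{r^2}\,,\qquad\int_1^M\dd r\,rp(r)=\frac{\ln(M)}{\sqrt2\pi^2}+\OO(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $K$ is large. By \eqref{ode} with $t=r/\sqrt{2K}$, we have $r^2p(r)=\psi(r)^2$ for a real solution $\psi\not\equiv0$ of
\begin{equation}
\psi''+(2-\eta)\psi=0\,,\qquad\eta(r)\coloneqq\frac{r^2}{4K^2}+\frac3{4r^2}\,.
\end{equation}
We work on $[1,K]$, where $0<\eta\le1$, and use the classical energy method of Sonin. The function $W\coloneqq\psi'^2+(2-\eta)\psi^2$ satisfies $W\ge\psi'^2+\psi^2>0$ and $W'=-\eta'\psi^2$, hence $|(\ln W)'|\le|\eta'|$. Let $W_*$ be its value at the point where $\eta$ is minimal. Since $\eta$ is monotone on either side of that point, $|\ln(W/W_*)|\le\eta\le1$. Consequently,
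\begin{equation}
4\psi^2=W+2\eta\psi^2-(\psi\psi')'=W_*+\OO(W_*\eta)-(\psi\psi')'\,.
\end{equation}
We divide by $4r$ and integrate over $[1,M]$. We have $\int_1^K\dd r\,\eta(r)/r\le1/2$. The last term contributes $\OO(W_*)$ after an integration by parts, as $|\psi\psi'|\le W\le eW_*$. Thus
\begin{equation}
\int_1^M\dd r\,rp(r)=\frac{W_*}4\big(\ln(M)+\OO(1)\big)\,.
\end{equation}
For $M=K$ the left-hand side is known from Lemma \ref{moments} and \eqref{ends}. This gives $W_*/4=1/(\sqrt2\pi^2)+\OO(1/\ln(K))$. Both claims follow, since $\psi^2\le eW_*$ and $\ln(M)\le\ln(K)$.
\end{proof}

\begin{corollary}
For every $w>0$,
\begin{equation}\label{tail}
\int_0^\infty\dd r\,p(r)\min\{1,r^2/w^2\}\le C/w\,.
\end{equation}
Consequently, for measurable sets $E,E'$ at a positive distance and Lipschitz functions $u\colon\R^2\to[0,1]$ with compact support,
\begin{align}
\|1_EP1_{E'}\|_2^2&\le C\min\{|E|,|E'|\}/\dist(E,E')\,,\label{sets}\\
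\|[P,u]\|_2^2&\le C\,|\{u\ne0\}|\,\Lip(u)\,.\label{comm}
\end{align}
\end{corollary}

\begin{proof}
For $w\le1$ and for $w\ge K$, \eqref{tail} follows from the first and the third identity in Lemma \ref{moments}, respectively. For $1<w<K$ these identities bound the contributions of $r<1$ and $r>K$ by $1/w^2$ and $1/K$. By Lemma \ref{log}, the rest is at most $C\int_0^\infty\dd r\min\{r^{-2},w^{-2}\}=2C/w$.

For \eqref{sets} we integrate $|P(x,y)|^2$ first over the larger set and use \eqref{tail} with $w=\dist(E,E')$. For \eqref{comm} we take $w=1/\Lip(u)$. Then $|u(x)-u(y)|\le\min\{1,\|x-y\|/w\}$, and this difference vanishes unless $x$ or $y$ lies in $\{u\ne0\}$.
\end{proof}

\section{The particle number fluctuations}

Here we prove Theorem \ref{main} for $f_1(t)\coloneqq t(1-t)$, for which $\mathsf I(f_1)=1/(4\pi^2)$.

\begin{theorem}\label{pf thm}
Let $\Lambda$ be a bounded Lipschitz domain and $M=\min\{K,L\}$. Then, as $M\to\infty$,
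\begin{equation}
\tr f_1(P_K(L\Lambda))=\frac{|\partial\Lambda|}{\sqrt2\pi^3}\,L\ln(M)+o(L\ln(M))\,.
\end{equation}
If $\Lambda$ is piecewise $\mathsf C^2$-smooth, then the error term is $\OO(L)$ for all $K\in\N$ and $L\ge1$.
\end{theorem}

\begin{proof}
Let $e_\theta\coloneqq(\cos\theta,\sin\theta)$ and
\begin{equation}
F(s)\coloneqq\frac1{2\pi}\int_0^{2\pi}\dd\theta\,|\Lambda\setminus(\Lambda-se_\theta)|\le|\Lambda|\,.
\end{equation}
In polar coordinates,
\begin{equation}\label{variance}
\tr f_1(P_K(L\Lambda))=\|1_{L\Lambda^\complement}P1_{L\Lambda}\|_2^2=L^2\int_0^\infty\dd r\,p(r)F(r/L)\,.
\end{equation}
We show in Appendix \ref{sec:geometry} that
\begin{equation}\label{expansion}
F(s)=\frac s\pi\big(|\partial\Lambda|-\omega(s)\big)\,,\qquad0\le\omega\le|\partial\Lambda|\,,\qquad\lim_{s\to0}\omega(s)=0\,,
\end{equation}
and that $\omega(s)\le Cs$ in the piecewise $\mathsf C^2$-smooth case.

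By \eqref{expansion} and \eqref{ends}, the ranges $r<1$ and $r>K$ contribute at most $L|\partial\Lambda|$ to \eqref{variance}. By \eqref{tail}, the range $r>L$ contributes at most $CL|\Lambda|$. On $[1,M]$ we use Lemma \ref{log} and obtain, with an absolute implied constant,
\begin{equation}\label{variance 2}
\begin{split}
\tr f_1(P_K(L\Lambda))&=\frac{|\partial\Lambda|}{\sqrt2\pi^3}\,L\ln(M)-\frac L\pi\int_1^M\dd r\,rp(r)\,\omega(r/L)\\
&\quad+\OO\big((|\Lambda|+|\partial\Lambda|)L\big)\,.
\end{split}
\end{equation}
In the remaining integral $rp(r)\le C/r$. If $\omega(s)\le Cs$, the integral is at most $CM/L\le C$. In general, for every $\kappa\in(0,1)$ it is at most
\begin{equation}
C\ln(M)\sup_{s\le\kappa}\omega(s)+C|\partial\Lambda|\ln(1/\kappa)\,,
\end{equation}
and hence it is $o(\ln(M))$.
\end{proof}

\section{General polynomials: Overview}

The polynomials $f_m(t)\coloneqq t^m(1-t)$, $m\in\N$, span all polynomials that vanish at $0$ and $1$. The following theorem reduces them to $f_1$.

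\begin{theorem}\label{reduction}
Let $\Lambda$ be a bounded Lipschitz domain and $m\ge2$. Then, for all $K\in\N$ and $L\ge1$,
\begin{equation}
\Big|\tr f_m(P_K(L\Lambda))-\frac1m\tr f_1(P_K(L\Lambda))\Big|\le CL\,.
\end{equation}
\end{theorem}

It is proved in the next two sections. Granting it, we give the

\begin{proof}[Proof of Theorem \ref{main}]
By linearity we may take $f=f_m$. Since $\mathsf I(f_m)=1/(4\pi^2m)$, the claim follows from Theorems \ref{pf thm} and \ref{reduction}.
\end{proof}

From now on $m\ge2$ is fixed and $\chi\coloneqq1_{L\Lambda}$. Let $\varphi$ be bounded and measurable, and let $u\colon\R^2\to[0,1]$ be measurable with compact support. By \eqref{dos}, $PuP$ is trace class, and we define
\begin{equation}
\D(\varphi,u)\coloneqq\tr\varphi(PuP)^m-\frac1m\tr\varphi Pu^mP\,.
\end{equation}
The operators $\chi P\chi$ and $P\chi P$ have the same non-zero eigenvalues, so that $\tr f_n(P_K(L\Lambda))=\tr(1-\chi)(P\chi P)^n$ for all $n\in\N$. As $\chi^m=\chi$, Theorem \ref{reduction} states that
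\begin{equation}\label{goal}
|\D(1-\chi,\chi)|\le CL\,.
\end{equation}
In Section \ref{sec:comm} we show that $\D(\varphi,u)$ is small if $\varphi$ and $u$ vary slowly and $\varphi u=0$. In Section \ref{sec:scales} we cut $1-\chi$ into dyadic layers and replace $\chi$, for each layer, by a slowly varying function.

\section{General polynomials: Commutator estimates}\label{sec:comm}

We first recall the ladder structure of the Landau levels. On the Schwartz space, which every $\Pi_\ell$ preserves, let
\begin{equation}
z\coloneqq x_1-ix_2\,,\qquad A\coloneqq z/2+K(\partial_1-i\partial_2)\,,\qquad R\coloneqq z-A\,.
\end{equation}
Direct computation gives $A^*A=K^2H_{1/K}-K$, $[A,A^*]=[z,A^*]=2K$ and $[z,A]=0$. Thus $A$ lowers the Landau level by one, and $R$ commutes with $H_{1/K}$:
\begin{equation}\label{ladder}
\Pi_\ell A=A\Pi_{\ell+1}\,,\qquad\|A\Pi_\ell\|^2=2K\ell\,,\qquad\Pi_\ell R=R\Pi_\ell\,.
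\end{equation}

The next lemma constructs an operator $G$ which moves particles out of the Fermi sea almost as $\varphi$ does, moves none into it, and nearly commutes with slowly varying functions.

\begin{lemma}\label{raising}
Let $\varphi\colon\R^2\to\R$ be Lipschitz with compact support and let $\varepsilon>0$. There is a Hilbert--Schmidt operator $G$ such that
\begin{equation}\label{G1}
PGQ=0\,,\qquad\|Q(G-\varphi)P\|_2\le\sqrt\varepsilon\,\|\varphi\|_\Lt\,,
\end{equation}
and, for every bounded Lipschitz function $u$,
\begin{equation}\label{G2}
\|[G,u]\|_2\le\Lip(u)\big(\varepsilon^{-1}\|\nabla\varphi\|_\Lt+\|\varphi\|_\Lt\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
With $h(n)\coloneqq\tau(n/(\varepsilon K))$ and $g(k)\coloneqq\tau(2-k/K)$ we set
\begin{equation}
G\coloneqq\sum_{j,k\ge0}h(j-k)\,g(k)\,\Pi_j\varphi\Pi_k\,.
\end{equation}
Different blocks $(j,k)$ are orthogonal in the Hilbert--Schmidt scalar product. Hence, by \eqref{dos}, $\|G\|_2^2\le\sum_{k<2K}\|\varphi\Pi_k\|_2^2\le\|\varphi\|_\Lt^2$.

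If $j<K\le k$, then $h(j-k)=0$, so $PGQ=0$. If $k<K\le j$, then $h(j-k)g(k)=1$ unless $K-k<\varepsilon K$. There are fewer than $\varepsilon K$ such $k$, and each contributes at most $\|\varphi\Pi_k\|_2^2$ to $\|Q(G-\varphi)P\|_2^2$. By \eqref{dos}, this proves \eqref{G1}.

Both sides of \eqref{G2} are continuous in $\varphi\in\mathsf H^1(\R^2)$, so we may assume $\varphi\in\mathsf C^\infty_{\mathrm c}(\R^2)$. Then $G$ is a finite linear combination of operators $\varphi\Pi_k$ and $\Pi_j\varphi\Pi_k$, and its kernel is a Schwartz function. Since $|u(x)-u(y)|\le\Lip(u)|z(x)-z(y)|$, comparing kernels gives $\|[G,u]\|_2\le\Lip(u)\|[z,G]\|_2$. From \eqref{ladder} and $[R,\varphi]=-[A,\varphi]$ we get
\begin{align*}
\Pi_j[R,G]\Pi_k&=-h(j-k)\,g(k)\,\Pi_j[A,\varphi]\Pi_k\,,\\
\Pi_j[A,G]\Pi_k&=h(j+1-k)\,\Pi_j\big(g(k)A\varphi-g(k-1)\varphi A\big)\Pi_k\,.
\end{align*}
Their sum is
\begin{equation}
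\begin{split}
\Pi_j[z,G]\Pi_k&=\big(h(j+1-k)-h(j-k)\big)\,g(k)\,\Pi_j[A,\varphi]\Pi_k\\
&\quad+h(j+1-k)\big(g(k)-g(k-1)\big)\,\Pi_j\varphi A\Pi_k\,.
\end{split}
\end{equation}
The first coefficient is at most $1/(\varepsilon K)$ in absolute value and vanishes for $k\ge2K$. Moreover, $[A,\varphi]=K(\partial_1\varphi-i\partial_2\varphi)$. By \eqref{dos}, the squared Hilbert--Schmidt norms of the first terms add up to at most
\begin{equation}
\frac1{(\varepsilon K)^2}\sum_{k<2K}\|[A,\varphi]\Pi_k\|_2^2=\frac{\|\nabla\varphi\|_\Lt^2}{\pi\varepsilon^2}\,.
\end{equation}
The second coefficient is at most $1/K$ in absolute value and vanishes unless $K<k\le2K$. By \eqref{dos} and \eqref{ladder}, the corresponding sum for the second terms is at most
\begin{equation}
\frac1{K^2}\sum_{K<k\le2K}\|\varphi\Pi_{k-1}\|_2^2\,\|A\Pi_k\|^2\le\frac2\pi\,\|\varphi\|_\Lt^2\,.
\end{equation}
The triangle inequality now gives \eqref{G2}.
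\end{proof}

With the help of $G$, both traces in $\D(\varphi,u)$ can be expressed by commutators. This is the step that produces the factor $1/m$.

\begin{lemma}\label{chain}
Let $\varphi\colon\R^2\to\R$ and $u\colon\R^2\to[0,1]$ be Lipschitz with compact support, and suppose that $\varphi u=0$. Then, for every $\varepsilon>0$,
\begin{equation}
|\D(\varphi,u)|\le m^2\|[P,u]\|_2\Big(\sqrt\varepsilon\,\|\varphi\|_\Lt+\Lip(u)\big(\varepsilon^{-1}\|\nabla\varphi\|_\Lt+\|\varphi\|_\Lt\big)\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be as in Lemma \ref{raising}, and let $(S,v)$ be either $((PuP)^{m-1},u)$ or $(P,u^m)$. In both cases $S=PSP$ is a contraction that commutes with $PvP$, and $v\varphi=0$. All traces below exist because $G$, $vP$ and $\varphi P$ are Hilbert--Schmidt operators. Using in turn the commutation, cyclicity and $SGQ=0$, we find
\begin{equation}
\tr SvPGP=\tr PvPSGP=\tr SGPvP=\tr SGvP\,.
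\end{equation}
Subtracting $\tr SvGP$ yields $-\tr SvQGP=\tr S[G,v]P$. On the other hand, $v\varphi=0$ gives $\tr\varphi SvP=\tr SvP\varphi P=-\tr SvQ\varphi P$. Together,
\begin{equation}\label{ward}
\tr\varphi SvP=\tr S[G,v]P+\tr SvQ(G-\varphi)P\,.
\end{equation}
By \eqref{G1}, the last term is at most $\|[P,v]\|_2\sqrt\varepsilon\,\|\varphi\|_\Lt$ in absolute value. Note also that $\|[P,u^m]\|_2\le m\|[P,u]\|_2$.

We use \eqref{ward} for both pairs $(S,v)$ and insert $[G,u^m]=\sum_{k=0}^{m-1}u^k[G,u]u^{m-1-k}$. Up to an error of at most $2\|[P,u]\|_2\sqrt\varepsilon\,\|\varphi\|_\Lt$, the quantity $\D(\varphi,u)$ equals
\begin{equation}
\frac1m\sum_{k=0}^{m-1}\tr\big((PuP)^{m-1}-u^{m-1-k}Pu^k\big)[G,u]\,.
\end{equation}
Both $(PuP)^{m-1}=(Pu)^{m-1}P$ and $u^{m-1-k}Pu^k$ become $Pu^{m-1}$ when every $P$ is moved to the left. This takes at most $m^2$ exchanges of neighbouring factors in total, and each exchange costs at most $\|[P,u]\|_2$ in Hilbert--Schmidt norm. So every trace in the sum is bounded by $m^2\|[P,u]\|_2\|[G,u]\|_2$, and \eqref{G2} completes the proof.
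\end{proof}

\section{General polynomials: Proof of Theorem \ref{reduction}}\label{sec:scales}

Let $\delta(x)\coloneqq\dist(x,\partial(L\Lambda))$ and $U\coloneqq L\Lambda\cup\{\delta\le2L\}$. The only geometric fact needed in this section is
\begin{equation}\label{layer}
|U\cap\{\delta\le\rho\}|\le CL\rho\qquad\text{for all }\rho>0\,.
\end{equation}
For $\rho\le L$ it holds because $\partial(L\Lambda)$ is covered by $CL/\rho$ disks of radius $\rho$, and for $\rho>L$ because $|U|\le CL^2$.

We begin with a cut-off lemma. It says that a layer at distance $r$ from the boundary is hardly affected by changes of $\chi$ at much smaller or much larger distances.

\begin{lemma}\label{cutoff}
Let $0<r\le L$ and $\nu\ge2$, and set
\begin{equation}
Y_k\coloneqq\{r/(2\nu^k)\le\delta\le2\nu^kr\}\,,\qquad k=0,\dots,m\,.
\end{equation}
Let $\varphi$ and $u$ be measurable, with $0\le\varphi\le1_{Y_0}$, $0\le u\le\chi$, and $u=\chi$ on $Y_m$. Then, with $C$ depending only on $\Lambda$ and $m$,
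\begin{equation}
|\D(\varphi,\chi)-\D(\varphi,u)|\le CL/\nu\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le k\le m$. The complement of $Y_k$ has two parts. The part $\{\delta<r/(2\nu^k)\}$ has area at most $CLr\nu^{-k}$ by \eqref{layer}, and its distance from $Y_{k-1}$ is at least $r\nu^{1-k}/4$. The part $\{\delta>2\nu^kr\}$ has distance at least $r\nu^k$ from $Y_{k-1}$, and $|Y_{k-1}\cap U|\le CLr\nu^{k-1}$. Applying \eqref{sets} to each part, we obtain
\begin{equation}\label{one step}
\|1_{Y_k^\complement}P1_{Y_{k-1}\cap U}\|_2^2\le CL/\nu\,.
\end{equation}
For $0\le v\le\chi$ let $X_k\coloneqq(vP)^{k-1}\sqrt\varphi$. This is a contraction with $X_k=1_UX_k$, so
\begin{equation}
\|1_{Y_k^\complement}PX_k\|_2\le\|1_{Y_k^\complement}P1_{Y_{k-1}\cap U}\|_2+\|1_{Y_{k-1}^\complement}X_k\|_2\,.
\end{equation}
The last term vanishes for $k=1$ and is at most $\|1_{Y_{k-1}^\complement}PX_{k-1}\|_2$ for $k>1$. By induction, \eqref{one step} and $Y_k\subset Y_m$,
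\begin{equation}\label{many steps}
\|1_{Y_m^\complement}P(vP)^{k-1}\sqrt\varphi\|_2^2\le CL/\nu\,,\qquad1\le k\le m\,.
\end{equation}
Now let $(n,v)$ be either $(m,u)$ or $(1,u^m)$. Then
\begin{equation}
\tr\varphi\big((P\chi P)^n-(PvP)^n\big)=\sum_{k=1}^n\tr\sqrt\varphi\,(P\chi)^{k-1}P\,(\chi-v)\,P(vP)^{n-k}\sqrt\varphi\,.
\end{equation}
Since $0\le\chi-v\le1_{Y_m^\complement}$, the Cauchy--Schwarz inequality and \eqref{many steps}, applied to $\chi$ and to $v$, bound every summand by $CL/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
We have to show \eqref{goal}. Let $\sigma\coloneqq1/(12m+6)$ and $r_0\coloneqq2^{12m+6}$, and let $r$ run through the powers of two in $[r_0,L]$, if there are any. We define
\begin{equation}
\varphi_r\coloneqq(1-\chi)\big(\tau(2\delta/r-1)-\tau(\delta/r-1)\big)\,,\qquad\varphi_*\coloneqq1-\chi-\sum_r\varphi_r\,.
\end{equation}

The sum telescopes. Hence $0\le\varphi_*\le1_E+1_{E'}$, where $E\coloneqq U\cap\{\delta\le r_0\}$ and $E'\coloneqq L\Lambda^\complement\cap\{\delta\ge L/2\}$. Both terms in $\D(\varphi_*,\chi)$ lie between $0$ and $\tr\varphi_*P\chi P$. Therefore, by \eqref{dos}, \eqref{layer} and \eqref{sets},
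\begin{equation}\label{rest}
|\D(\varphi_*,\chi)|\le\|1_EP\|_2^2+\|1_{E'}P\chi\|_2^2\le CLr_0+C|L\Lambda|/L\le CL\,.
\end{equation}

Now fix $r$. The function $\varphi_r$ takes values in $[0,1]$, is supported in $\{r/2\le\delta\le2r\}$, and has Lipschitz constant at most $2/r$. By \eqref{layer},
\begin{equation}
\|\varphi_r\|_\Lt\le C\sqrt{Lr}\,,\qquad\|\nabla\varphi_r\|_\Lt\le C\sqrt{L/r}\,.
\end{equation}
Let $\nu\coloneqq r^\sigma\ge2$, $\lambda\coloneqq2\nu^m$ and
\begin{equation}
u_r\coloneqq\chi\cdot\min\big\{\tau(\lambda\delta/r),\,\tau(2-\delta/(\lambda r))\big\}\,.
\end{equation}
Then $\varphi_ru_r=0$ and $\Lip(u_r)\le\lambda/r$, and $u_r$ vanishes outside $L\Lambda\cap\{\delta\le2\lambda r\}$. Thus \eqref{comm} and \eqref{layer} give $\|[P,u_r]\|_2\le C\lambda\sqrt L$. Lemma \ref{chain} with $\varepsilon=r^{-4/3}$ yields
\begin{equation}
|\D(\varphi_r,u_r)|\le C\lambda L\big(r^{-1/6}+\lambda r^{-1/6}+\lambda r^{-1/2}\big)\le CL\lambda^2r^{-1/6}\le CL/\nu\,,
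\end{equation}
where we used $r^{1/6}=\nu^{2m+1}$. Since $u_r=\chi$ on $\{r/\lambda\le\delta\le\lambda r\}=Y_m$, Lemma \ref{cutoff} allows us to replace $u_r$ by $\chi$. We arrive at
\begin{equation}
|\D(\varphi_r,\chi)|\le CL/\nu=CLr^{-\sigma}\,,
\end{equation}
with $C$ independent of $r$. These bounds form a convergent geometric series. As $\D$ is linear in its first argument, summing them and adding \eqref{rest} proves \eqref{goal}.
\end{proof}

\appendix

\section{Proof of the expansion \texorpdfstring{\eqref{expansion}}{of F}}\label{sec:geometry}

The leading term in \eqref{expansion} is classical. We include a proof because we need the error bound. Let $n(y)$ be the outward unit normal at $y\in\partial\Lambda$, which exists for almost every $y$ by Rademacher's theorem, and let $\mathcal H$ be arc length.

Fix $s>0$ and $\theta$. Let $\Delta_\theta$ be the set of all $x$ such that exactly one of the points $x$ and $x+se_\theta$ lies in $\Lambda$. Since $\Lambda$ and its translate have the same area, $|\Delta_\theta|=2|\Lambda\setminus(\Lambda-se_\theta)|$. The map
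\begin{equation}
\partial\Lambda\times[0,s]\ni(y,t)\mapsto y-te_\theta
\end{equation}
has Jacobian $|n(y)\cdot e_\theta|$, and its image contains $\Delta_\theta$.

Call $(y,\theta)$ \emph{good} if $n(y)$ exists, $n(y)\cdot e_\theta\ne0$, and the segment $y+[-s,s]e_\theta$ meets $\partial\Lambda$ only in $y$. In that case one half of the segment lies inside $\Lambda$ and the other half outside. For good $(y,\theta)$ and $0<t<s$ the above map is therefore injective, with values in $\Delta_\theta$. By the area formula,
\begin{equation}
s\int_{\{y\,:\,(y,\theta)\text{ good}\}}\dd\mathcal H(y)\,|n(y)\cdot e_\theta|\le|\Delta_\theta|\le s\int_{\partial\Lambda}\dd\mathcal H(y)\,|n(y)\cdot e_\theta|\,.
\end{equation}
We integrate over $\theta$ and use $\int_0^{2\pi}\dd\theta\,|n\cdot e_\theta|=4$. It follows that $\omega(s)\coloneqq|\partial\Lambda|-\pi F(s)/s$ is non-negative and at most the measure of the set of pairs $(y,\theta)$ that are not good. As $s\downarrow0$, these sets decrease to a null set, since every pair with $n(y)\cdot e_\theta\ne0$ is eventually good. This proves \eqref{expansion}.

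Now let $\Lambda$ be piecewise $\mathsf C^2$-smooth. As $\omega$ is bounded, we may assume that $s$ is small. Suppose that $y$ and $y'=y+te_\theta$ lie on $\partial\Lambda$, with $0<|t|\le s$. By the Lipschitz property they are joined by a piece of $\partial\Lambda$ of length at most $C|t|$. If this piece contains an endpoint of one of the $\mathsf C^2$-arcs, then $y$ lies in a subset of $\partial\Lambda$ of length at most $Cs$. Otherwise Taylor's formula gives $|n(y)\cdot(y'-y)|\le Ct^2$, hence $|n(y)\cdot e_\theta|\le Cs$. So the pairs that are not good have measure at most $Cs$, and $\omega(s)\le Cs$.\qed

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item The error $\OO(L)$ can fail for piecewise $\mathsf C^1$-smooth domains, even for $f_1$ and in the range $L\le K^{2/5}$. Let $n_k\coloneqq2^{3^k}$ and define $\gamma\in\mathsf C^1([0,1])$ by $\gamma(0)\coloneqq0$ and
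\[
\gamma(t)\coloneqq\frac{\sin^2(\pi n_kt)}{kn_k}\quad\text{for }t\in I_k\coloneqq[2^{-k},2^{1-k}]\,,\quad k\in\N\,.
\]
Let $\Lambda\coloneqq\{x:0<x_1<1,\,-1<x_2<\gamma(x_1)\}$, and let $\Lambda_k\subset\Lambda$ be the domain obtained by replacing $\gamma$ with $0$ on $I_k$. Then $|\Lambda\setminus\Lambda_k|\le1/n_k$ and $|\partial\Lambda_k|\le|\partial\Lambda|-c2^{-k}k^{-2}$ for some $c>0$. Take $L=n_k$ and any $K\ge L$. By \eqref{variance} and \eqref{dos}, the trace for $L\Lambda$ exceeds the trace for $L\Lambda_k$ by at most $L^2|\Lambda\setminus\Lambda_k|\le L$. Hence \eqref{variance 2}, applied to $\Lambda_k$, gives
\[
\tr f_1(P_K(L\Lambda))-\frac{|\partial\Lambda|}{\sqrt2\pi^3}\,L\ln(L)\le L\Big(C-\frac{c\ln(2)}{\sqrt2\pi^3}\,\frac{(3/2)^k}{k^2}\Big)\,,
\]
and the last bracket tends to $-\infty$. By Theorem \ref{reduction}, this loss is entirely due to the quadratic case.

\item The $n$-th cumulant of the particle number in $L\Lambda$ is $\tr q_n(P_K(L\Lambda))$, where $q_1(t)=t$ and $q_{n+1}(t)=t(1-t)q_n'(t)$. We have $\mathsf I(q_n)=0$ for $n\ge3$. So Theorem \ref{reduction} shows that all these cumulants are $\OO(L)$, uniformly in $K$, for every bounded Lipschitz domain.

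\item The conjecture in \cite{PS} is formulated for H\"older-continuous test functions, which include the entropy functions. Like the theorems of that paper, Theorem \ref{main} concerns polynomials. The usual passage to H\"older functions needs Schatten estimates on $1_{L\Lambda^\complement}P_K1_{L\Lambda}$ with exponents below two, which we have not addressed here.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BD} J.~Breuer and M.~Duits. Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients. \emph{J. Amer. Math. Soc.}, 30:27--66, 2017.

\bibitem{CMV} P.~Calabrese, M.~Mintchev, and E.~Vicari. Exact relations between particle fluctuations and entanglement in Fermi gases. \emph{Europhys. Lett.}, 98:20003, 2012.

\bibitem{CE} L.~Charles and B.~Estienne. Entanglement entropy and Berezin--Toeplitz operators. \emph{Commun. Math. Phys.}, 376:521--554, 2020.

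\bibitem{DL23} A.~Deleporte and G.~Lambert. Central limit theorem for smooth statistics of one-dimensional free fermions. arXiv:2304.12275, 2023.

\bibitem{DL24} A.~Deleporte and G.~Lambert. Widom's conjecture: variance asymptotics and entropy bounds for counting statistics of free fermions. arXiv:2405.07796, 2024.

\bibitem{FLSS} S.~Fournais, M.~D.~Larsen, R.~Seiringer, and J.~P.~Solovej. The Widom conjecture with optimal regularity assumptions. Chapter 3 in M.~D.~Larsen, \emph{Spectral estimates for Wiener--Hopf operators with applications to area laws}, PhD thesis, University of Copenhagen, 2026.

\bibitem{GK} D.~Gioev and I.~Klich. Entanglement entropy of fermions in any dimension and the Widom conjecture. \emph{Phys. Rev. Lett.}, 96:100503, 2006.

\bibitem{HH} J.~W.~Helton and R.~E.~Howe. Integral operators: commutators, traces, index and homology. In \emph{Proceedings of a Conference on Operator Theory}, Lecture Notes in Math. 345, pages 141--209. Springer, 1973.

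\bibitem{Kac} M.~Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Math. J.}, 21:501--509, 1954.

\bibitem{KL} A.~Kulikov and M.~D.~Larsen. Sharp estimates for eigenvalues of localization operators with applications to area laws. arXiv:2603.23832, 2026.

\bibitem{LW} H.~J.~Landau and H.~Widom. Eigenvalue distribution of time and frequency limiting. \emph{J. Math. Anal. Appl.}, 77:469--481, 1980.

\bibitem{LSS14} H.~Leschke, A.~V.~Sobolev, and W.~Spitzer. Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof. \emph{Phys. Rev. Lett.}, 112:160403, 2014.

\bibitem{LSS21} H.~Leschke, A.~V.~Sobolev, and W.~Spitzer. Asymptotic growth of the local ground-state entropy of the ideal Fermi gas in a constant magnetic field. \emph{Commun. Math. Phys.}, 381:673--705, 2021.

\bibitem{MZ} P.~Ma and D.~Zheng. Widom asymptotics for spatial compressions of Schr\"odinger spectral projections. arXiv:2610.29076, 2026.

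\bibitem{PS} P.~Pfeiffer and W.~Spitzer. Logarithmically enhanced area-laws for fermions in vanishing magnetic fields in dimension two. arXiv:2307.01699, 2023. Our references are to the arXiv version.

\bibitem{S13} A.~V.~Sobolev. Pseudo-differential operators with discontinuous symbols: Widom's conjecture. \emph{Mem. Amer. Math. Soc.}, 222(1043), 2013.

\bibitem{S15} A.~V.~Sobolev. Wiener--Hopf operators in higher dimensions: the Widom conjecture for piece-wise smooth domains. \emph{Integral Equations Operator Theory}, 81:435--449, 2015.

\bibitem{Sz} G.~Szeg\H o. \emph{Orthogonal Polynomials}. American Mathematical Society, fourth edition, 1975.

\bibitem{TR} M.~T.~Tan and S.~Ryu. Particle number fluctuations, R\'enyi and symmetry-resolved entanglement entropy in two-dimensional Fermi gas from multi-dimensional bosonization. arXiv:1911.01451, 2019.

\bibitem{T} S.~Tomonaga. Remarks on Bloch's method of sound waves applied to many-fermion problems. \emph{Prog. Theor. Phys.}, 5:544--569, 1950.

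\bibitem{W} H.~Widom. On a class of integral operators with discontinuous symbol. In \emph{Toeplitz Centennial}, Oper. Theory Adv. Appl. 4, pages 477--500. Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
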